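\documentclass[11pt]{amsart}
\usepackage[margin=1.35in]{geometry}
\usepackage{amsmath,amsthm,amssymb,stmaryrd}
\usepackage{hyperref}

\DeclareFontFamily{U}{wncy}{}
\DeclareFontShape{U}{wncy}{m}{n}{<->wncyr10}{}
\DeclareSymbolFont{mcy}{U}{wncy}{m}{n}
\DeclareMathSymbol{\Sh}{\mathord}{mcy}{"58}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\op}[1]{\operatorname{#1}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\bA}{\mathbf{A}}
\newcommand{\bT}{\mathbf{T}}
\newcommand{\bV}{\mathbf{V}}
\newcommand{\Gal}{\op{Gal}}
\newcommand{\Ad}{\op{Ad}}
\newcommand{\Fc}{F_{\op{cyc}}}
\newcommand{\Rfine}[2]{\mathcal{R}_{p^\infty}(#1/#2)}
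\newcommand{\mufn}[1]{\mu^{\op{fn}}(#1)}

\begin{document}
\title[The $\mu=0$ criterion for fine Selmer groups]{On a finite level proof of the $\mu$ equals zero criterion for fine Selmer groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Deo, Ray and Sujatha showed that the fine Selmer group of a $p$-adic Galois representation is cotorsion with $\mu=0$ when the second cohomology of the residual Tate dual vanishes. We give a short proof from Shapiro's lemma and global duality for finite modules. It shows that the fine Selmer group is zero, and it applies to every prime $p$ and every pro-$p$ extension with the permitted ramification.
\end{abstract}

\maketitle

\section{Introduction}

Let $p$ be a prime, $F$ a number field and $\Fc$ its cyclotomic $\Z_p$-extension. Iwasawa \cite{Iw} conjectured that the $\mu$-invariant governing the $p$-class groups in this tower is zero, and Ferrero and Washington \cite{FW} proved this for abelian fields. For a $p$-adic Galois representation $\rho$, the counterpart of the class group is the \emph{fine Selmer group}, which consists of the locally trivial cohomology classes. Conjecture A of Coates and Sujatha \cite{CS}, extended from elliptic curves to general representations (see \cite{Lim}), predicts that over $\Fc$ this group is cotorsion and that its $\mu$-invariant $\mufn{\rho}$ is zero.

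The main theorem of Deo, Ray and Sujatha \cite[Theorem 3.7]{DRS} is a sufficient condition which can be tested over $F$. Suppose that $p$ is odd and that $\rho$ is unramified outside a finite set $S$ containing the $p$-adic and archimedean places. Write $\rho^*$ for the Tate dual of $\rho$ and $\bV_{\bar\rho^*}$ for its reduction. If
\begin{equation}\label{hyp}
H^2(F_S/F,\bV_{\bar\rho^*})=0,
\end{equation}
then Conjecture A holds for $\rho$ and the weak Leopoldt conjecture holds for $\rho^*$. Their results on adjoint, Artin and residually dihedral representations are applications of this criterion. In particular, when $\rho$ is the first Tate twist of an adjoint representation, \eqref{hyp} is unobstructedness in the sense of Mazur \cite{Maz}.

The proofs known to us all pass through the Iwasawa cohomology group $H^2_{\op{Iw}}$, an inverse limit along the tower. In \cite{DRS}, the Hochschild--Serre spectral sequence carries \eqref{hyp} up to $\Fc$. One then invokes an equivalence \cite[Theorem 3.2]{DRS}, proved with Jannsen's spectral sequence \cite{Jan}, a theorem of Ochi and Venjakob on finite submodules \cite{OV} and the limit of the Poitou--Tate sequences. The later treatment by Ray and Sujatha \cite[\S 3]{RS} refers to the same argument for the comparison with $H^2_{\op{Iw}}$. Sujatha and Witte \cite[Lemma 3.2, Theorem 4.1]{SW}, following Greenberg \cite[Proposition 4.1.6]{Gr}, had obtained such an equivalence earlier, using the derived base change theorem of Fukaya and Kato \cite{FK}. The shortest route that we can assemble from the literature is to combine Nakayama's lemma with two lemmas of Lim \cite[Lemmas 2.1 and 2.2]{Lim}, which rest on a descent spectral sequence and a bound for the cohomological dimension. This gives $H^2_{\op{Iw}}=0$, and the limit Poitou--Tate sequence then shows that the fine Selmer group is zero. The weak Leopoldt conjecture requires a further step.

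In this article we prove the criterion without Iwasawa cohomology. The observation is that, modulo a power of $p$, the module induced by $\rho^*$ from a finite Galois $p$-extension is a successive extension of copies of $\bV_{\bar\rho^*}$. Its $H^2$ therefore vanishes. A direct limit gives the weak Leopoldt conjecture, and dualizing \emph{before} taking the direct limit gives the vanishing of the fine Selmer group. We use no spectral sequence, no inverse limit, no bound on cohomological dimension and no property of the Iwasawa algebra. The only arithmetic input is the duality between $\Sh^1$ and $\Sh^2$ for one finite module over one number field, which is also part of each of the arguments above.

D\'evissage of this kind is classical. The closest use of it that we know is by Sujatha and Witte \cite[Lemmas 4.3 and 4.6]{SW}, who apply it above $\Fc$ to transfer the conjecture from one field to another. The persistence of $H^2=0$ in $p$-extensions is also familiar from the theory of $p$-regular and $p$-rational fields \cite{GJ,MN}. Our contribution is to notice that this step, applied to the layers of the tower and to the coefficients at the same time, makes the Iwasawa theory in the proof unnecessary.

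The article is arranged as follows. Section \ref{s2} fixes notation and states the textbook results that we use. Section \ref{s3} proves the criterion (Theorem \ref{main}). It also gives a finite level proof of the equivalence \cite[Theorem 3.2]{DRS}, without the weak Leopoldt hypothesis made there (Theorem \ref{equiv}); this is not needed for the criterion. Section \ref{s4} deduces the results on adjoint representations \cite[Theorems 4.3 and 4.6]{DRS}. As in \cite{DRS}, the verification of \eqref{hyp} for modular forms is quoted from Weston \cite{W1,W2}, whose theorem we do not reprove.

\section{Preliminaries}\label{s2}

The prime $p$ may equal $2$ unless we say otherwise. Let $S$ be a finite set of places of $F$ containing those above $p$ and $\infty$. Let $F_S$ be the maximal extension of $F$ unramified outside $S$, and put $G=\Gal(F_S/F)$. For a number field $L$ with $F\subseteq L\subseteq F_S$, write $S_L$ for the set of places of $L$ above $S$. Then $F_S$ is also the maximal extension of $L$ unramified outside $S_L$. For a discrete $p$-primary $G$-module $M$ and $i=1,2$, put
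\[
\Sh^i(L,M)=\ker\Big\{H^i(F_S/L,M)\longrightarrow\bigoplus_{w\in S_L}H^i(L_w,M)\Big\}.
\]

\begin{definition}\label{finedef}
Let $F\subseteq\cL\subseteq F_S$. The fine Selmer group of $M$ over $\cL$ is
\[
\Rfine{M}{\cL}=\varinjlim_L\Sh^1(L,M),
\]
where $L$ runs over the finite extensions of $F$ in $\cL$ and the maps are restrictions.
\end{definition}

Let $\cO$ be the ring of integers of a finite extension $K/\Q_p$, with uniformizer $\varpi$ and residue field $\F$. A continuous representation $\rho:G\to\op{GL}_n(\cO)$ acts on a lattice $\bT_\rho$, and we put
\[
\bV_{\bar\rho}=\bT_\rho/\varpi,\qquad \bA(\rho)=\bT_\rho\otimes_\cO K/\cO,\qquad \bT_{\rho^*}=\op{Hom}_\cO(\bT_\rho,\cO)(1).
\]
Here $(1)$ denotes the twist by the cyclotomic character $\chi_p$. The module $\bA(\rho)$ is the union of the finite modules $\bA(\rho)[\varpi^m]\simeq\bT_\rho/\varpi^m$. For a finite $p$-primary module $M$, put $M^D=\op{Hom}(M,\mu_{p^\infty})$. Then
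\begin{equation}\label{dual}
(\bA(\rho)[\varpi^m])^D\simeq\bT_{\rho^*}/\varpi^m\simeq\bA(\rho^*)[\varpi^m].
\end{equation}
Indeed, choose an additive character $\cO/\varpi^m\to\Q_p/\Z_p$ which is non-zero on the minimal non-zero ideal. Composition with it embeds $\op{Hom}_\cO(\bT_\rho,\cO/\varpi^m)$ equivariantly in $\op{Hom}(\bT_\rho/\varpi^m,\Q_p/\Z_p)$, and the two groups have the same order.

Put $\Gamma=\Gal(\Fc/F)$ and $\Lambda=\cO\llbracket\Gamma\rrbracket$, and let $F_j\subset\Fc$ be the layer of degree $p^j$ over $F$. The group $\Rfine{\bA(\rho)}{\Fc}$ is called \emph{cotorsion} if its Pontryagin dual is a finitely generated torsion $\Lambda$-module, and $\mufn{\rho}$ denotes the $\mu$-invariant of this dual. The \emph{weak Leopoldt conjecture} for $\rho$ is the assertion that $H^2(F_S/\Fc,\bA(\rho))=0$.

Cohomology with discrete coefficients commutes with direct limits of modules and of fields \cite[(1.5.1)]{NSW}. Apart from this and the long exact sequence, the proof of the criterion uses only the next two results.

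\begin{lemma}[Shapiro {\cite[(1.6.4)]{NSW}}]\label{shapiro}
Let $U$ be a closed normal subgroup of $G$ and $M$ a discrete $G$-module. Let $C(G/U,M)$ be the module of locally constant functions $G/U\to M$, with action $(gf)(x)=g\cdot f(g^{-1}x)$. Then $H^i(G,C(G/U,M))\simeq H^i(U,M)$ for all $i$.
\end{lemma}

When $U$ is open, $C(G/U,M)$ is $M\otimes_\Z\Z[G/U]$ with the diagonal action.

\begin{theorem}[Poitou--Tate {\cite[(8.6.7)]{NSW}}]\label{PT}
Let $L$ be a finite extension of $F$ in $F_S$ and $M$ a finite $p$-primary $G$-module. Then $\Sh^1(L,M)$ and $\Sh^2(L,M^D)$ are finite and Pontryagin dual to each other.
\end{theorem}

\section{A criterion for the vanishing of the fine Selmer group}\label{s3}

We begin with the main theorem. Its last sentence, for odd $p$, is \cite[Theorem 3.7]{DRS}.

\begin{theorem}\label{main}
Let $\rho:G\to\op{GL}_n(\cO)$ be a continuous representation such that $H^2(F_S/F,\bV_{\bar\rho^*})=0$. Let $\cL\subseteq F_S$ be a Galois pro-$p$ extension of $F$, finite or infinite. Then
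\begin{enumerate}
\item $H^2(F_S/\cL,\bA(\rho^*))=0$,
\item $\Rfine{\bA(\rho)}{\cL}=0$.
\end{enumerate}
In particular, the weak Leopoldt conjecture holds for $\rho^*$, and $\Rfine{\bA(\rho)}{\Fc}$ is cotorsion with $\mufn{\rho}=0$.
\end{theorem}

\begin{proof}
Fix $m\geq1$ and a finite Galois extension $L/F$ in $\cL$, and let $P=\Gal(L/F)$. A finite $p$-group acting on a non-zero finite abelian $p$-group has a non-zero fixed point. Hence every composition factor of the $\cO[P]$-module $(\cO/\varpi^m)[P]$ is $\F$ with trivial action. Tensoring a composition series with the free $\cO$-module $\bT_{\rho^*}$ gives a filtration of $G$-modules
\[
0=N_0\subset N_1\subset\dots\subset N_r=\bT_{\rho^*}\otimes_\cO(\cO/\varpi^m)[P],\qquad N_i/N_{i-1}\simeq\bV_{\bar\rho^*}.
\]
The exact sequences
\[
H^2(G,N_{i-1})\longrightarrow H^2(G,N_i)\longrightarrow H^2(G,\bV_{\bar\rho^*})=0
\]
show by induction that $H^2(G,N_r)=0$. By Shapiro's lemma, this says that
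\begin{equation}\label{van2}
H^2(F_S/L,\bA(\rho^*)[\varpi^m])=0.
\end{equation}
The subgroup $\Sh^2(L,\bA(\rho^*)[\varpi^m])$ is then zero as well, so Theorem \ref{PT} and \eqref{dual} give
\begin{equation}\label{van1}
\Sh^1(L,\bA(\rho)[\varpi^m])=0.
\end{equation}
Now take the direct limit over $m$ and then over $L$. Direct limits commute with cohomology, direct sums and kernels, and the Galois extensions are cofinal among the finite extensions of $F$ in $\cL$. Thus \eqref{van2} gives (1) and \eqref{van1} gives (2). The last assertion follows on taking $\cL=\Fc$.
\end{proof}

This completes the proof of the criterion. It shows that \eqref{hyp} can hold only when the fine Selmer group is zero. To obtain a condition which is also necessary for $\mu=0$, one replaces $F$ by $\Fc$. The resulting statement is \cite[Theorem 3.2]{DRS}, where the weak Leopoldt conjecture for $\rho^*$ is assumed. Without that assumption it follows from \cite[Theorem 4.1, Proposition 4.8]{SW}. We show that it too can be proved with finite induced modules.

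\begin{theorem}\label{equiv}
Let $p$ be odd and let $\rho:G\to\op{GL}_n(\cO)$ be continuous. The following conditions are equivalent, and they imply the weak Leopoldt conjecture for $\rho^*$.
\begin{enumerate}
\item $\Rfine{\bA(\rho)}{\Fc}$ is cotorsion and $\mufn{\rho}=0$.
\item $H^2(F_S/\Fc,\bV_{\bar\rho^*})=0$.
\item $\dim_\F H^2(F_S/F_j,\bV_{\bar\rho^*})$ is bounded independently of $j$.
\end{enumerate}
\end{theorem}

The proof follows the next lemma. It uses three more standard facts about a finite $p$-primary $G$-module $M$. The group $H^2(G,M)$ is finite \cite[(8.3.20)]{NSW}. For odd $p$, we have $H^3(G,M)=0$ \cite[(8.3.18)]{NSW}. At a finite place $w$ of a number field $L\supseteq F$, the groups $H^2(L_w,M^D)$ and $H^0(L_w,M)$ are dual \cite[(7.2.6)]{NSW}.

\begin{lemma}\label{bounded}
Let $p$ be odd and let $W$ be a finite discrete $\F[G]$-module. Then $H^2(F_S/\Fc,W)=0$ if and only if $\dim_\F H^2(F_S/F_j,W)$ is bounded independently of $j$.
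\end{lemma}

\begin{proof}
Let $\gamma$ be a topological generator of $\Gamma$. The operator $(\partial f)(x)=f(\gamma x)-f(x)$ on $C(\Gamma,W)$ commutes with $G$. Put $W_k=\ker\partial^k$. In characteristic $p$ we have $(\partial^{p^j}f)(x)=f(\gamma^{p^j}x)-f(x)$, so $W_{p^j}=C(\Gamma/\Gamma^{p^j},W)$. Hence the $W_k$ are finite, with union $C(\Gamma,W)$. Put $h(k)=\dim_\F H^2(G,W_k)$. Shapiro's lemma gives
\[
\dim_\F H^2(F_S/F_j,W)=h(p^j),\qquad H^2(F_S/\Fc,W)=\varinjlim_k H^2(G,W_k).
\]
The module $W_{p^j}$ is free over $\F[\Gamma/\Gamma^{p^j}]=\F[\partial]/(\partial^{p^j})$. Given $a,b\geq1$, we take $p^j\geq a+b$ and deduce that
\[
0\longrightarrow W_a\longrightarrow W_{a+b}\xrightarrow{\ \partial^a\ }W_b\longrightarrow0
\]
is exact. Since $H^3(G,W_a)=0$, it follows that
\begin{equation}\label{rank}
h(a+b)-h(b)=\op{rank}\big(H^2(G,W_a)\to H^2(G,W_{a+b})\big).
\end{equation}
In particular $h$ is non-decreasing. If the $h(p^j)$ are bounded, then $h$ is eventually constant. For each $a$, the map in \eqref{rank} is then zero for large $b$, so the direct limit is zero. Conversely, if the direct limit is zero, the finite group $H^2(G,W_1)$ maps to zero in $H^2(G,W_{1+b})$ for all large $b$. By \eqref{rank} with $a=1$, the function $h$ is eventually constant.
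\end{proof}

\begin{proof}[Proof of Theorem \ref{equiv}]
Write $A=\bA(\rho)$, $V=A[\varpi]$ and $W=\bV_{\bar\rho^*}\simeq V^D$. Conditions (2) and (3) are equivalent by Lemma \ref{bounded}. They imply the weak Leopoldt conjecture for $\rho^*$, because $H^2(F_S/\Fc,W)$ surjects onto the kernel of $\varpi$ on the torsion $\cO$-module $H^2(F_S/\Fc,\bA(\rho^*))$. We show that (1) and (3) are each equivalent to the finiteness of $\Rfine{V}{\Fc}$. Let $s$ be the number of non-archimedean places of $\Fc$ above $S$; it is finite. The archimedean places contribute nothing in positive degree, since $p$ is odd.

The argument for (1) is the usual one (cf.\ \cite[\S 3]{RS}). Condition (1) means that the dual of $\Rfine{A}{\Fc}$ is finitely generated over $\cO$, or equivalently, by Nakayama's lemma, that $\Rfine{A}{\Fc}[\varpi]$ is finite. Let $U$ be $\Gal(F_S/\Fc)$ or the local Galois group at one of the $s$ places. The map $H^1(U,V)\to H^1(U,A)[\varpi]$ is surjective, and its kernel $A^U/\varpi A^U$ is finite. The preimage of $\Rfine{A}{\Fc}[\varpi]$ in $H^1(F_S/\Fc,V)$ consists of the classes whose $s$ localizations lie in these finite kernels. It therefore contains $\Rfine{V}{\Fc}$ with finite index. Thus (1) holds if and only if $\Rfine{V}{\Fc}$ is finite.

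Next, $\Rfine{V}{\Fc}$ is the increasing union of the images of the groups $\Sh^1(F_j,V)$. By inflation-restriction, the kernel at level $j$ lies in $H^1(\Gamma^{p^j},V^{\Gal(F_S/\Fc)})$. This has dimension at most $n$, since a cocycle is determined by its value on a topological generator. So $\Rfine{V}{\Fc}$ is finite if and only if $\dim_\F\Sh^1(F_j,V)$ is bounded. This dimension equals $\dim_\F\Sh^2(F_j,W)$ by Theorem \ref{PT}. Each local group $H^2(F_{j,w},W)$ has dimension at most $n$ by local duality, whence
\[
0\leq\dim_\F H^2(F_S/F_j,W)-\dim_\F\Sh^1(F_j,V)\leq ns.
\]
Therefore $\Rfine{V}{\Fc}$ is finite if and only if (3) holds.
\end{proof}

\begin{remark}
The modules $W_k$ are isomorphic to the quotients in the augmentation filtration studied by Lam, Liu, Sharifi, Wake and Wang \cite{LLSWW}. The case $a=1$ of \eqref{rank} is a numerical form of their description of the graded pieces of $H^2_{\op{Iw}}$ as cokernels of Bockstein maps. Ray and Sujatha \cite{RS} use these maps to restate Conjecture A in terms of Massey products.
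\end{remark}

\section{The adjoint representation of a modular form}\label{s4}

In this section $p$ is odd. Let $\Ad\rho$ denote the conjugation action of $G$ on $\op{End}_\cO(\bT_\rho)$, and $\Ad^0\rho$ its restriction to the endomorphisms of trace zero. Following Mazur \cite{Maz}, we call $\rho$ \emph{unobstructed} if $H^2(F_S/F,\Ad\bar\rho)=0$. The case $\cL=\Fc$ of the next result contains \cite[Theorem 4.3]{DRS}.

\begin{theorem}\label{adjoint}
Let $\rho:G\to\op{GL}_n(\cO)$ be unobstructed and let $\cL\subseteq F_S$ be a Galois pro-$p$ extension of $F$. Then
\begin{enumerate}
\item $H^2(F_S/\cL,\bA(\Ad\rho))=0$,
\item $\Rfine{\bA(\Ad\rho(1))}{\cL}=0$,
\item $\Rfine{\bA(r)}{\cL}=0$ when $n=2$ and $r=\op{Sym}^2\rho\otimes(\det\rho)^{-1}\chi_p$.
\end{enumerate}
\end{theorem}

\begin{proof}
The pairing $(X,Y)\mapsto\op{tr}(XY)$ on $\Ad\rho$ is perfect and $G$-invariant, so $(\Ad\rho(1))^*\simeq\Ad\rho$. Theorem \ref{main}, applied to $\Ad\rho(1)$, gives (1) and (2). If $n=2$, then $r\simeq\Ad^0\rho(1)$ is a direct summand of $\Ad\rho(1)$ because $p$ is odd. Hence (2) implies (3).
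\end{proof}

Let $f$ be a cuspidal newform of weight $k\geq2$ on $\Gamma_1(N)$, whose nebentypus $\epsilon$ has conductor $N_\epsilon$. Fix a finite set $\Sigma$ of places of $\Q$ containing those that divide $N\infty$. For a prime $\fp\mid p$ of the coefficient field of $f$, take $F=\Q$ and $S=\Sigma\cup\{p\}$, and let $\rho_{f,\fp}$ be the associated representation on a stable lattice. Call $\fp$ a \emph{congruence prime} if, at some prime of $\bar\Q$ above $\fp$, the residual representation of $f$ is that of a newform of weight $k$ and level dividing $N$ which is not Galois conjugate to $f$. Let $\varphi$ be Euler's function.

\begin{theorem}[Weston]\label{weston}
The representation $\rho_{f,\fp}$ is unobstructed
\begin{enumerate}
\item for all but finitely many $\fp$, if $k>2$;
\item for a set of $\fp$ of density one, if $k=2$;
\item whenever $k>2$, $N$ is squarefree, $\Sigma$ consists of the places dividing $N\infty$, $\bar\rho_{f,\fp}$ is absolutely irreducible, $\fp$ is not a congruence prime, and
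\[
p>k+1,\qquad p\nmid N\varphi(N)\prod_{\ell\mid N/N_\epsilon}(\ell+1),
\]
where $\ell$ runs over primes, with the further condition $p\nmid(2k-3)(2k-1)$ if $N=1$.
\end{enumerate}
\end{theorem}

\begin{proof}
Parts (1) and (2) are established in \cite[Theorems 5.4 and 5.5]{W1}, whose proofs show the vanishing of $H^2$. Part (3) is \cite[Theorem 4.3]{W2}.
\end{proof}

In (3) we have kept Weston's hypotheses in full. Absolute irreducibility is a standing convention in \cite[\S 4]{DRS}, and the extra condition at level one is omitted where his theorem is quoted there. We obtain the following form of \cite[Theorem 4.6]{DRS}.

\begin{theorem}\label{modular}
Suppose that $\rho_{f,\fp}$ is unobstructed, as it is for the primes in each part of Theorem \ref{weston}. Then
\begin{enumerate}
\item the weak Leopoldt conjecture holds for $\Ad\rho_{f,\fp}$,
\item for $r=\Ad\rho_{f,\fp}(1)$ and for $r=\op{Sym}^2\rho_{f,\fp}\otimes\epsilon^{-1}\chi_p^{2-k}$, the group $\Rfine{\bA(r)}{\Q_{\op{cyc}}}$ is zero, and so is cotorsion with $\mufn{r}=0$.
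\end{enumerate}
\end{theorem}

\begin{proof}
Apply Theorem \ref{adjoint} with $\cL=\Q_{\op{cyc}}$, noting that $\det\rho_{f,\fp}=\epsilon\chi_p^{k-1}$.
\end{proof}

\begin{remark}
Both conclusions persist when $\Sigma$ is enlarged, so the choice of $\Sigma$ in Theorem \ref{weston}(3) is no restriction. The fine Selmer group over $\Q_{\op{cyc}}$ does not depend on $S$ \cite[\S 3]{SW}, which preserves (2). Then (1) follows from Theorem \ref{equiv} applied to $\Ad\rho_{f,\fp}(1)$.
\end{remark}

\end{document}
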